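\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\Id}{\mathrm{I}}
\newcommand{\BP}{\textup{(\textsc{bp})}}
\newcommand{\boldF}{\mathbf{F}}

\title[Radix-rational sequences: a short proof]{A short proof of Dumas's
asymptotic expansion for radix-rational sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dumas proved that the running sums of a radix-rational sequence have an
asymptotic expansion whose precision is set by a joint spectral radius and
whose coefficients solve dilation equations. We derive this theorem from one
counting estimate and one telescoping series. The H\"older continuity and the
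periodicity of the coefficients come from the same estimate. No fixed point
theorem, change of radix or generating function is needed to obtain the
expansion.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Sums of digital sequences tend to oscillate on a logarithmic scale. The
classical instances are the sum of digits \citep{Delange75}, the Thue--Morse
sequence along the multiples of three \citep{Coquet83} and the Rudin--Shapiro
sequence \citep{BEM83}. In each of them the $n$-th term is read off a product
of matrices indexed by the digits of~$n$. Such sequences are called regular by
\citet{AS92} and radix-rational by \citet{Dumas08}, who showed that all of
them behave in this way. For the radix~$B$, the expansion can be written
\[
\sum_{n\le N}u_n=\sum_{|\theta|>\lambda}\ \sum_{\ell}
N^{\log_B\theta}\binom{\log_BN}{\ell}\Phi_{\theta,\ell}(\log_BN)
+O\bigl(N^{\log_B\lambda}\log^mN\bigr).
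\]
The sums are finite, $\lambda$ bounds the growth rate of the matrix products,
and the functions~$\Phi_{\theta,\ell}$ are continuous with period~$1$.

We know of two proofs in this generality. The original one
\citep{Dumas08,Dumas13} builds the coefficients as fixed points of contracting
operators. That of \citet{HK20} starts from an explicit formula in the digits
of~$N$ and uses generating functions. In both, the continuity of the
coefficients takes substantial work beyond the estimate of the error.

Our aim is to remove that work. Let $Q$ be the sum of the matrices. Appending
a digit in all possible ways multiplies a running sum by~$Q$, apart from a
bounded number of terms at the end of the range and the term of index~$0$.
This remains true if the end of the range is moved by a few units. The first
fact gives the expansion by telescoping, and the second gives the regularity
of its coefficients.

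Section~\ref{sec:not} fixes the notation. Section~\ref{sec:basic} proves the
one analytic lemma that we need. Section~\ref{sec:words} applies it to sums
over words and yields Theorem~2 of \citet{Dumas08}, dilation equations
included. Section~\ref{sec:int} applies it to sums over integers and yields
Theorem~3 of that paper, independently of Section~\ref{sec:words}. It ends
with a comparison with earlier work and with the origin of the ideas we use.
Apart from elementary linear algebra and the definition of the joint spectral
radius, the proofs are self-contained.

\section{Radix-rational sequences and running sums}\label{sec:not}

\subsection{Linear representations}
Fix an integer $B\ge2$, complex $d\times d$ matrices $A_0,\dots,A_{B-1}$, a row
vector~$L$ and a column vector~$C$. A word $w=w_1\dots w_K$ over the digits
$0,\dots,B-1$ has length $|w|=K$. It determines the product
$A_w=A_{w_1}\cdots A_{w_K}$, the integer~$(w)_B$ and the real number
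$(0.w)_B=B^{-K}(w)_B$. For an integer $n\ge0$ put $A(n)=A_w$, where $w$ is the
expansion of~$n$ without leading zeroes; thus $A(0)=\Id$. The
\emph{$B$-rational sequences} are those of the form $u_n=LA(n)C$.

Put $Q=A_0+\dots+A_{B-1}$, so that $Q^K=\sum_{|w|=K}A_w$. We study the
matrix-valued running sums
\[
S_K(x)=\sum_{\substack{|w|=K\\ (0.w)_B\le x}}A_w\quad(0\le x\le1),
\qquad\qquad
\Sigma(N)=\sum_{0\le n\le N}A(n)\quad(N\ge0\text{ real}).
\]
Dumas's theorems concern the vectors $S_K(x)C$ and $\Sigma(N)C$.
Multiplication by~$L$ gives the scalar sums.

\subsection{Notations and hypotheses}
The \emph{joint spectral radius} \citep{RS60} is
$\lambda_*=\lim_{T\to\infty}\lambda_T$, where
$\lambda_T=\max_{|w|=T}\norm{A_w}^{1/T}$. It is \emph{attained} if
$\lambda_*=\lambda_T$ for some~$T$ and some induced norm. Our only hypothesis
is a bound on products.

\smallskip\noindent
\textbf{Hypothesis} \BP. The number $\lambda>0$ satisfies
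$\norm{A_w}=O(\lambda^{|w|})$ for all words~$w$.
\smallskip

Every $\lambda>\lambda_*$ satisfies it. So does $\lambda=\lambda_*$ if
$\lambda_*$ is positive and attained, as one sees by cutting $w$ into blocks of
length~$T$. If $\lambda_*=0$ is attained, then all long products vanish, $S_K$
is eventually zero and $\Sigma(N)$ is eventually constant; there is nothing to
prove.

Let $M$ be any square matrix and $V$ a vector. Write $V=\sum_\theta V_\theta$
along the generalized eigenspaces of~$M$. The \emph{height} $h_\theta(V)$ is
the least $h\ge0$ with $(M-\theta)^hV_\theta=0$; it is~$0$ if $\theta$ is not
an eigenvalue. Equivalently, it is the multiplicity of~$\theta$ as a root of
the monic polynomial~$p$ of least degree with $p(M)V=0$. Let $E(M)$ be the sum
of the generalized eigenspaces with $|\theta|>\lambda$, and put
\[
V_+=\sum_{|\theta|>\lambda}V_\theta,\qquad V_-=V-V_+,\qquad
m(V)=\max_{|\theta|=\lambda}h_\theta(V).
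\]
For $M=Q$ and $V=C$ we write simply $h_\theta$ and~$m$.

If $W$ is a generalized eigenvector of height~$h$ for $\theta\ne0$, then
\begin{equation}\label{eq:binom}
M^sW=\sum_{\ell<h}\binom s\ell\theta^{s-\ell}(M-\theta)^\ell W
\end{equation}
for every integer~$s$, negative powers being taken on the generalized
eigenspace. We fix a logarithm of each~$\theta$, with $\log 1=0$. The formula
then defines $M^s$ on~$E(M)$ for real~$s$, and $M^{s+t}=M^sM^t$ by
Vandermonde's convolution. It also gives, for $K\ge1$,
\begin{equation}\label{eq:bounds}
\sum_{j\ge1}\lambda^j\norm{M^{-j}}_{E(M)}<\infty,\qquad\qquad
\sum_{j=0}^K\lambda^{-j}\norm{M^jV_-}=O\bigl(K^{m(V)}\bigr).
\end{equation}
Indeed, in the second sum a component with $|\theta|<\lambda$ contributes a
convergent series, and a component with $|\theta|=\lambda$ and height~$h$
contributes terms $O((1+j)^{h-1})$.

Finally, a function~$f$ is \emph{of class $(\alpha,h)$} if
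\[
\sup_{|x-y|\le\delta}\norm{f(x)-f(y)}
=O\bigl(\delta^\alpha\log^{h-1}(1/\delta)\bigr)\qquad(\delta\to0).
\]
It is then H\"older with every exponent less than~$\alpha$, and with
exponent~$\alpha$ if $h=1$.

\section{Basic limit lemma}\label{sec:basic}

\begin{lemma}\label{lem:basic}
Let $M$ be a square matrix and let $X_0,X_1,\dots$ be matrix-valued functions
on $[0,1]$, with $X_0$ bounded. Suppose that, uniformly in $K\ge0$, $x$
and~$y$,
\begin{equation}\label{eq:star}
X_{K+1}(y)=X_K(x)M+O(\lambda^K)\qquad\text{whenever }|x-y|\le B^{-K}.
\end{equation}
Then $F(x)=\lim_{K\to\infty}X_K(x)M^{-K}$ exists as a linear map on~$E(M)$, and
it has the following properties.
\begin{enumerate}
\item[(a)] For every vector~$V$, uniformly in~$x$,
\[
X_K(x)V=F(x)M^KV_++O\bigl(\lambda^KK^{m(V)}\bigr).
\]
\item[(b)] If $W$ is a generalized eigenvector of height~$h$ for~$\theta$, with
$|\theta|>\lambda$, then $x\mapsto F(x)W$ is of class
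$(\log_B(|\theta|/\lambda),h)$. In particular $F$ is continuous.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $D_0=X_0$ and $D_k=X_k-X_{k-1}M$. Then $X_K=\sum_{k\le K}D_kM^{K-k}$, and
\eqref{eq:star} with $y=x$ gives $D_k=O(\lambda^k)$. By~\eqref{eq:bounds}, the
series $F=\sum_{k\ge0}D_kM^{-k}$ converges on~$E(M)$. Its partial sums are
the~$X_KM^{-K}$, and
\begin{align}
FM^K-X_K&=\sum_{j\ge1}D_{K+j}M^{-j}=O(\lambda^K)\quad\text{on }E(M),
\label{eq:tail}\\
X_KV_-&=\sum_{j=0}^KD_{K-j}M^jV_-=O\bigl(\lambda^KK^{m(V)}\bigr).\notag
\end{align}
This proves~(a). Inserting~\eqref{eq:tail} into both sides of~\eqref{eq:star},
we get
\[
\bigl(F(y)-F(x)\bigr)M^{K+1}=O(\lambda^K)\quad\text{on }E(M),
\qquad\text{for }|x-y|\le B^{-K}.
\]
Apply this to $M^{-K-1}W$. By~\eqref{eq:binom},
$(F(y)-F(x))W=O\bigl((\lambda/|\theta|)^K(K+1)^{h-1}\bigr)$. The choice
$K=\lfloor\log_B(1/\delta)\rfloor$ gives~(b).
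\end{proof}

\section{Asymptotic expansion and dilation equations}\label{sec:words}

\subsection{Sums over words}
The hypothesis of Lemma~\ref{lem:basic} is checked by counting words.

\begin{lemma}\label{lem:words}
Under Hypothesis~\BP, the estimate~\eqref{eq:star} holds for $X_K=S_K$ and
$M=Q$.
\end{lemma}

\begin{proof}
Both $S_{K+1}(y)$ and $S_K(x)Q$ are sums of~$A_w$ over the words of
length~$K+1$ for which $(w)_B$ does not exceed some threshold. The thresholds
are $B^{K+1}y$ and $B\lfloor B^Kx\rfloor+B-1$. If $|x-y|\le B^{-K}$, each of
them is within~$B$ of $B^{K+1}x$. So the sums differ by at most $2B$ terms,
each of them~$O(\lambda^K)$.
\end{proof}

\begin{theorem}\label{thm:words}
Under Hypothesis~\BP, the limit $F(x)=\lim_KS_K(x)Q^{-K}$ exists on~$E(Q)$,
and uniformly for $x\in[0,1]$
\begin{equation}\label{eq:words}
S_K(x)C=\sum_{|\theta|>\lambda}\ \sum_{\ell<h_\theta}
\binom K\ell\theta^{K-\ell}F(x)(Q-\theta)^\ell C_\theta+O(\lambda^KK^m).
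\end{equation}
The function~$F$ is continuous, with the regularity given in
Lemma~\ref{lem:basic}\,\textup{(b)}. For $W\in E(Q)$ it satisfies $F(0)W=0$,
$F(1)W=W$ and the dilation equation
\begin{equation}\label{eq:dil}
F(x)QW=\sum_{r<x_1}A_rW+A_{x_1}F(Bx-x_1)W
\qquad(0\le x<1,\ x_1=\lfloor Bx\rfloor).
\end{equation}
On any $Q$-stable subspace of~$E(Q)$, these conditions have no other bounded
solution.
\end{theorem}

\begin{proof}
The limit, the expansion and the regularity follow from
Lemmas~\ref{lem:basic} and~\ref{lem:words} and Formula~\eqref{eq:binom}.
Sorting the words by their first digit gives
\[
S_{K+1}(x)=\sum_{r<x_1}A_rQ^K+A_{x_1}S_K(Bx-x_1).
\]
Apply this to $Q^{-K}W$ and let $K\to\infty$ to obtain~\eqref{eq:dil}. The
boundary values come in the same way from $S_K(1)=Q^K$ and $S_K(0)=A_0^K$,
since $\lambda^K\norm{Q^{-K}W}\to0$.

Let $H$ be the difference of two bounded solutions, so that $H(1)=0$. For
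$x<1$, iterating~\eqref{eq:dil} gives $H(x)W=A_wH(x')Q^{-K}W$ with $|w|=K$ and
$x'\in[0,1)$. This tends to~$0$ as $K\to\infty$.
\end{proof}

\subsection{Jordan vectors and precision}\label{sec:precision}
Theorem~\ref{thm:words} contains Theorem~2 of \citet{Dumas08}. To see this,
let $V^{(0)},\dots,V^{(\nu-1)}$ be a Jordan chain in~$E(Q)$, that is,
$QV^{(j)}=\theta V^{(j)}+V^{(j-1)}$ with $V^{(-1)}=0$. Put
$\boldF^{(j)}(x)=F(x)V^{(j)}$. On the span of the chain, \eqref{eq:dil} is
Dumas's system
\[
\theta\,\boldF^{(j)}(x)+\boldF^{(j-1)}(x)
=\sum_{r<x_1}A_rV^{(j)}+A_{x_1}\boldF^{(j)}(Bx-x_1),\qquad 0\le j<\nu,
\]
with $\boldF^{(j)}(0)=0$ and $\boldF^{(j)}(1)=V^{(j)}$. For $C=V^{(\nu-1)}$,
the main term of~\eqref{eq:words} is
$\sum_{\ell<\nu}\binom K\ell\theta^{K-\ell}\boldF^{(\nu-1-\ell)}(x)$. His two
error terms correspond to two choices of~$\lambda$.
\begin{itemize}
\item[--] Take $\lambda>\lambda_*$ so close to~$\lambda_*$ that
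$(\lambda_*,\lambda]$ contains neither~$1$ nor the modulus of an eigenvalue
of~$Q$. Then $m=0$ and the main term does not depend on~$\lambda$. Hence the
error is $O(\lambda^K)$ for every $\lambda>\lambda_*$.
\item[--] If $\lambda_*$ is attained, take $\lambda=\lambda_*$. The error is
$O(\lambda_*^KK^m)$. In any Jordan basis, $m$ is at most the greatest height of
a basis vector that occurs in~$C$ and has an eigenvalue of
modulus~$\lambda_*$. That height is the exponent in Dumas's statement.
\end{itemize}

\begin{example}[The logarithm in the modulus of continuity]
Take $B=2$, $A_0=2\,\Id$ and
$A_1=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. Both matrices
have column-sum norm~$2$ and $A_0$ has the eigenvalue~$2$, so $\lambda_*=2$ is
attained. Here $Q=\left(\begin{smallmatrix}3&1\\0&3\end{smallmatrix}\right)$,
and \eqref{eq:dil} gives
\[
F(2^{-k})-F(0)=2^kQ^{-k}
=\Bigl(\frac23\Bigr)^k\begin{pmatrix}1&-k/3\\0&1\end{pmatrix}.
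\]
Thus $F$ is not H\"older with exponent $\log_2(3/2)$, and the logarithm in
Lemma~\ref{lem:basic}\,(b) cannot be dropped. This corrects an auxiliary claim
of \citet[\S4.1, repeated in \S5.1]{Dumas08}, that the exponent
$\log_B(|\theta|/\lambda_*)$ is valid for all Jordan vectors when $\lambda_*$
is attained. That claim is not part of his Theorems~2 and~3.
\end{example}

\section{Radix-rational sequences and periodic functions}\label{sec:int}

\subsection{Asymptotic expansion}
We have $A(n)A_r=A(Bn+r)$ except for $n=r=0$, where the two sides are $A_0$
and~$\Id$. Summing over $n\le N$ and over all digits~$r$ gives
\begin{equation}\label{eq:last}
\Sigma\bigl(B\lfloor N\rfloor+B-1\bigr)=\Sigma(N)Q+\Id-A_0 .
\end{equation}

\begin{lemma}\label{lem:int}
Under Hypothesis~\BP, uniformly for $K\ge0$ and $x,y\in[0,1]$ with
$|x-y|\le B^{-K}$,
\[
\Sigma(B^{K+1+y})=\Sigma(B^{K+x})Q+\Id-A_0+O(\lambda^K).
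\]
\end{lemma}

\begin{proof}
Use~\eqref{eq:last} with $N=B^{K+x}$. The number $B\lfloor N\rfloor+B-1$ is
within~$B$ of $B^{K+1+x}$, which is within $B^2\ln B$ of $B^{K+1+y}$. So the
values of~$\Sigma$ at $B\lfloor N\rfloor+B-1$ and at $B^{K+1+y}$ differ by a
bounded number of terms~$A(n)$. Each such~$n$ has $K+2$ or $K+3$ digits, hence
$A(n)=O(\lambda^K)$.
\end{proof}

Put $h'_\theta=h_\theta$, except that $h'_1=h_1+1$ when $\lambda<1$. For
$N\ge1$ write $s=\log_BN=K+t$, with $K$ an integer and $0\le t<1$.

\begin{theorem}\label{thm:int}
Under Hypothesis~\BP, as the real number~$N$ tends to infinity,
\begin{align}
\Sigma(N)C
&=\sum_{|\theta|>\lambda}\ \sum_{\ell<h'_\theta}
\binom K\ell\theta^K\,g_{\theta,\ell}(t)
+O\bigl(N^{\log_B\lambda}\log^mN\bigr)\label{eq:int1}\\
&=\sum_{|\theta|>\lambda}\ \sum_{\ell<h'_\theta}
\binom s\ell\theta^s\,\Phi_{\theta,\ell}(s)
+O\bigl(N^{\log_B\lambda}\log^mN\bigr).\label{eq:int2}
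\end{align}
The functions $g_{\theta,\ell}$ are defined on $[0,1]$ and the functions
$\Phi_{\theta,\ell}$ are $1$-periodic on~$\mathbb R$. Both are of class
$(\alpha,h'_\theta-\ell)$, where $\alpha=\min(1,\log_B(|\theta|/\lambda))$.
\end{theorem}

\begin{proof}
If $\lambda\ge1$, the constant $\Id-A_0$ in Lemma~\ref{lem:int} is
$O(\lambda^K)$, and we take $X_K(t)=\Sigma(B^{K+t})$, $M=Q$ and $V=C$. If
$\lambda<1$, we carry the constant along by taking
\[
X_K(t)=\begin{pmatrix}\Sigma(B^{K+t})&\Id-A_0\end{pmatrix},\qquad
M=\begin{pmatrix}Q&0\\ \Id&\Id\end{pmatrix},\qquad
V=\begin{pmatrix}C\\0\end{pmatrix}.
\]
Here $p(Q)C=0$ implies $(M-1)p(M)V=0$ for any polynomial~$p$. In both cases,
therefore, $h_\theta(V)\le h'_\theta$ and $m(V)\le m$, and
Lemma~\ref{lem:int} gives~\eqref{eq:star}. By Lemma~\ref{lem:basic}, the limit
$G(t)=\lim_KX_K(t)M^{-K}$ exists on~$E(M)$ for $0\le t\le1$, and
\[
\Sigma(N)C=X_K(t)V=G(t)M^KV_++O(\lambda^KK^m).
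\]
Since $X_K(1)=X_{K+1}(0)$, we have $G(1)=G(0)M$. Hence $\Phi(t)=G(t)M^{-t}$
takes the same value at $0$ and~$1$, and it extends to a $1$-periodic function
with $G(t)M^K=\Phi(s)M^s$. Expanding $M^KV_+$ and $M^sV_+$
by~\eqref{eq:binom} gives \eqref{eq:int1} and~\eqref{eq:int2}, with
\[
g_{\theta,\ell}=GW_{\theta,\ell},\qquad
\Phi_{\theta,\ell}=\Phi W_{\theta,\ell},\qquad
W_{\theta,\ell}=\theta^{-\ell}(M-\theta)^\ell V_\theta .
\]
The vector $W_{\theta,\ell}$ has height at most $h'_\theta-\ell$, so
Lemma~\ref{lem:basic}\,(b) gives the class of~$g_{\theta,\ell}$. On $[0,1]$ the
function
$\Phi_{\theta,\ell}(t)=\theta^{-t}\sum_i\binom{-t}{i}g_{\theta,\ell+i}(t)$ is a
finite combination with smooth coefficients, so it is of the same class. The
periodic extension at most doubles the modulus of continuity.
\end{proof}

Write $\theta=\rho\omega$ with $\rho>0$ and $|\omega|=1$. Then
$\theta^K=N^{\log_B\rho}\,\omega^K\rho^{-t}$. So \eqref{eq:int1} is an
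expansion in Dumas's scale
$N^{\log_B\rho}\binom{\lfloor\log_BN\rfloor}{\ell}$, with coefficients
$\omega^K\rho^{-t}g_{\theta,\ell}(t)$. With the two choices of~$\lambda$ made
in Section~\ref{sec:precision}, the error is $O(N^{\log_B\lambda})$ for every
$\lambda>\lambda_*$, and $O(N^{\log_B\lambda_*}\log^mN)$ if $\lambda_*$ is
attained. This is Theorem~3 of \citet{Dumas08}. Expanding $\binom s\ell$ in
powers of~$s$ turns \eqref{eq:int2} into the form used by \citet{HK20}.

\begin{example}[A constant term]
Take $B=2$, $d=1$, $A_0=1/2$, $A_1=-1/2$ and $C=1$. Then $Q=0$ and we may take
$\lambda=1/2$. Formula~\eqref{eq:last} gives $\Sigma(N)=1/2+O(1/N)$. Thus for
$\lambda<1$ the term $\theta=1$ may be needed even if $1$ is not an eigenvalue
of~$Q$.
\end{example}

\subsection{Link with the dilation equation}
The proof of Theorem~\ref{thm:int} did not use the dilation equation. We now
check that its coefficients are given by that equation. The sequence
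$(\Id-A_0)\sum_{k\le K}Q^kC$ satisfies a linear recurrence, so for large~$K$
it is a linear combination of sequences $\binom K\ell\theta^K$. Let
$c_{\theta,\ell}$ be the coefficients of this combination.

\begin{proposition}
With the function~$F$ of Theorem~\ref{thm:words},
\[
g_{\theta,\ell}(t)=c_{\theta,\ell}
+\theta^{-\ell}F(B^{t-1})\,Q\,(Q-\theta)^\ell C_\theta .
\]
\end{proposition}

\begin{proof}
Let $N=B^{K+t}$ with $0\le t<1$. In~$\Sigma(N)$, the integer~$0$
contributes~$\Id$. The integers with $k$ digits contribute $(Q-A_0)Q^{k-1}$
for $1\le k\le K$, and those with $K+1$ digits contribute
$S_{K+1}(B^{t-1})-A_0Q^K$. Adding up and using Theorem~\ref{thm:words}, we find
\[
\Sigma(N)C=(\Id-A_0)\sum_{k=0}^KQ^kC+F(B^{t-1})Q^{K+1}C_++O(\lambda^KK^m).
\]
Fix~$t$ and compare with~\eqref{eq:int1}. A finite combination of the
$\binom K\ell\theta^K$ that is $O(\lambda^KK^m)$ has no term with
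$|\theta|>\lambda$, because its generating series has no pole in
$|z|<1/\lambda$. So the coefficients agree for $t<1$, and for $t=1$ by
continuity.
\end{proof}

\subsection{Representations that ignore leading zeroes}
Suppose that $LA_0=L$. After multiplication by~$L$, the constant disappears
from Lemma~\ref{lem:int}. For the scalar sum we may then take
$X_K(t)=L\Sigma(B^{K+t})$ and $M=Q$ for every~$\lambda$, and $h'_\theta$ may be
replaced by~$h_\theta$. If moreover $C\in E(Q)$, the expansion becomes an
identity, as in \citet{HK20}. Indeed, for an integer $N=B^{K+t}$,
Formula~\eqref{eq:last} gives
\[
\sum_{n<N}u_n=L\Sigma(B^jN-1)Q^{-j}C
=X_{K+j}(t)Q^{-j}C-LA(N)A_0^jQ^{-j}C
\]
for all $j\ge0$, and the last expression tends to $G(t)Q^KC$.

\subsection{Comparison with earlier proofs}
The proof of \citet{Dumas08}, kept in \citet{Dumas13,Dumas14}, rests on the
recursion in the first digit. That recursion changes the point~$x$, so the
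limit has to be found as the fixed point of an operator on functions. To make
the operator contract, one passes to a radix~$B^T$ and then reassembles $T$
subsequences. Small eigenvalues, the H\"older property and continuity at the
ends of a period each have an argument of their own. Here the recursion in the
last digit leaves~$x$ fixed, the limit is the sum of a series, and the dilation
equation is a by-product.

The closest earlier proof is that of \citet{HK20}. The recursion in the last
digit, including the constant $\Id-A_0$, is in their Lemma~12.2; see also
\citet{HKL24}. They solve it exactly in terms of the digits of~$N$, extract the
contribution of each generalized eigenvector by generating functions, and
obtain the coefficients as series in the digits. It must then be shown that
these series agree at numbers with two expansions, that they match at the ends
of the period, and that they are H\"older. We keep only the size of the
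remainder in the recursion, and we allow $y\ne x$ in~\eqref{eq:star}. Those
three verifications then reduce to the last lines of the proof of
Lemma~\ref{lem:basic} and to the equality $X_K(1)=X_{K+1}(0)$. Heuberger and
Krenn also compute the Fourier coefficients of the periodic functions, which
is outside Dumas's theorem and is not treated here.

The tools themselves are not new. Part~(a) of Lemma~\ref{lem:basic} is a
linear shadowing lemma. For $\lambda=1$, with a coarser power of~$K$, it is
proved by the same series in \citet[\S2.5]{Bufetov09}, and the same
telescoping underlies Tate's construction of canonical heights. Periodic
coefficients are defined as limits of rescaled sums in \citet{BEM83} and
\citet{DT89}, and \citet{HJT24} treat scalar divide-and-conquer recurrences by
an elementary rescaling argument. Deducing smoothness from a rate of
approximation is a standard device, and the factorization $G(t)=\Phi(t)M^t$ is
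Floquet's. What this paper adds is the observation that the single
estimate~\eqref{eq:star} holds for both kinds of running sums and is enough for
the whole theorem.

\end{document}
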